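# Two clocks cannot be monitored in constant time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grez, Mazowiecki, Pilipczuk, Puppis and Riveros showed that every one-clock timed automaton can be monitored in amortised constant time. They asked whether this extends to several clocks. We show, without any complexity hypothesis, that on the word RAM it does not. A fixed two-clock automaton requires amortised time Ω(log n/(log log n)²), even in the cell-probe model and with bounded error.

We also give a monitor with amortised time O(n^{k−1}) for k clocks. Its exponent is optimal for every k if and only if exhaustive search has the optimal exponent for bounded reachability in Boolean programs. Finally, we show that constant time is possible for two clocks that are each bounded from one side only.

## 1. Introduction

### The problem

A *timed automaton* [1] is a nondeterministic finite automaton over an alphabet Σ with finitely many clocks, all initially 0. Each transition has a guard and a set of clocks that it resets. A guard is a positive Boolean combination of comparisons of a clock with a constant.

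A *stream* is a sequence of symbols, each a letter of Σ or a positive time span. A span increases all clocks, and a letter triggers a transition. A stream is *discrete* if all its spans equal 1.

A *monitor* reads a stream and gives a *verdict* after each symbol, saying whether the current prefix is accepted. As in [9], the automaton is fixed except for the values of its constants, which are supplied at initialisation. Amortised time is the total time on the first n symbols, divided by n. Logarithms are binary.

### Previous results

Grez et al. [9] proved that one-clock automata can be monitored in amortised constant time. Their concluding open question is whether the same holds for several clocks.

Their only lower bound uses guards x+y=c, which timed automata do not have. It also assumes the 3SUM conjecture, which has since been refuted ([2]; see [4] for real inputs). I know of no earlier super-constant lower bound for ordinary timed automata with any number of clocks.

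For k clocks, the best general upper bound I know is the folklore O(n^k) per symbol, obtained by storing all configurations. For complex event queries, García and Riveros [8] achieve constant update time, together with enumeration of matches, for deterministic automata with a single clock bounded from one side.

### New results

Our lower bound holds in the *cell-probe model*. Memory consists of w-bit cells with w-bit addresses. On each symbol, the monitor sees that symbol, its position and its random coins, and it adaptively reads and writes cells. It retains nothing else between symbols. Initialisation and computation are free. The cost is the number of probes plus the number of symbols. A lower bound in this model applies to a word RAM with any instruction set.

**Theorem 1 (main result).** There is a two-clock timed automaton, whose only guards are true, x=C and y=C, with the following property. For every sufficiently large n, there are an integer C≤n and a distribution on discrete streams of length n such that, for every w≥log n, every monitor has expected total cost

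$$\Omega\!\left(\frac{n\log n}{(\log w)^2}\right).$$

This holds even if each verdict need only be correct with probability 2/3.

For w=Θ(log n), the amortised cost is Ω(log n/(log log n)²). Constant time remains impossible for every w=2^{o(√log n)}.

The algorithm of [9] is stated for the real RAM and, as noted there, runs on the word RAM for integer inputs. On the word RAM, therefore, the threshold for constant time lies exactly between one and two clocks. Theorem 1 does not cover unit-cost arithmetic on numbers of unbounded length.

Grouping log n symbols into one operation turns Theorem 1 into a bound of Ω((log n/log log n)²) per operation of O(log n) bits. This is the highest cell-probe bound known for any explicit dynamic problem [11, 12], so any asymptotic improvement would break that record.

**Theorem 2.** Every k-clock timed automaton can be monitored in amortised time O(n^{k−1}). This holds even if guards may compare fixed integer linear combinations of clocks with constants.

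To describe when this exponent is optimal, consider *Boolean programs*. Such a program has N one-bit variables and a sequence of T≥N instructions of the forms

- guess y;
- y := NAND(y′,y″);
- assert y.

The program is *feasible* if some execution, from some initial values, passes all assertions. Let σ be the infimum of the α≥0 for which feasibility can be decided in time 2^{αN}T^{O(1)}. Exhaustive search gives σ≤1.

Let μ_k be the infimum of the μ≥1 such that every k-clock automaton can be monitored in total time O(n^μ), on discrete streams with integer constants. Define λ_k in the same way for offline membership, where only the last verdict is required. All three exponents refer to deterministic word RAMs.

**Theorem 3.** For every k,

$$\sigma k\le\lambda_k\le\mu_k\le k,\qquad\text{and}\qquad \lim_{k\to\infty}\mu_k/k=\sigma .$$

In particular, the exponent in Theorem 2 is optimal for every k if and only if σ=1.

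Call a clock *one-sided* if it occurs only in comparisons x<c and x≤c, or only in comparisons x>c and x≥c. The WITHIN windows that motivate [9] give clocks of this kind.

**Theorem 4.** Every timed automaton with two one-sided clocks can be monitored in amortised constant time.

Theorems 2 and 4 hold for arbitrary streams. Their algorithms only add, subtract and compare times, so they run in both models of [9].

## 2. Clocks as registers

A clock that is reset periodically remembers a position within the period. This idea is classical; compare [1, 6]. We use it to operate on many stored values at once.

Fix k, a finite control set S, an initial element s₀∈S, a subset S_acc⊆S, and an integer D≥0. A *register program* has a range q and step sizes d₁,…,d_D∈{1,…,q}. It acts on a set of *tokens* (s,v)∈S×{0,…,q−1}^k. Initially the tokens are all pairs (s₀,v).

An *instruction on register j* consists of relations Δ₀,…,Δ_{q−1}⊆S×S and a map δ:S→{0,±d₁,…,±d_D}. It treats each token (s,v) as follows.

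1. Add δ(s) to v_j, and discard the token if v_j leaves the range.
2. Replace the token by all (s′,v) with (s,s′)∈Δ_{v_j}.

The instruction outputs q bits. Bit i is 1 if and only if there is now a token with v_j=i and s∈S_acc.

**Lemma 5.** There is a k-clock automaton, depending only on k, S, s₀, S_acc and D, that simulates these programs in the following sense.

- The stream consists of a fixed initial word and one word per instruction. Each of these words is discrete and has 2kq symbols. An instruction's word depends only on that instruction.
- An instruction's output bits are the verdicts at specified positions of its word.
- The automaton has a run on the whole stream if and only if some token survives.

All nontrivial guards have the form x_j=kq or x_j=kq±d_h.

*Proof.* Each word has kq letters, each preceded by the span 1. The letters form k blocks of q slots. The letter in slot i of block j records:

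- the number j;
- whether i=q−1, and whether this is the initial word;
- a relation Δ and a map δ, with step sizes named by their indices.

For an instruction on register j, block j carries its relations Δ_i and its map δ. All other blocks, including those of the initial word, carry the identity relation and the zero map. The alphabet is independent of q.

The automaton stores s∈S. It must *fire* exactly once in each block. A flag enforces this by forbidding a second firing and blocking runs that finish a block without firing. On the other letters, s is unchanged and no clock is reset.

Firing in block j requires x_j=kq+δ(s), except in the initial word, where there is no guard. Firing resets x_j and replaces s by some s′ with (s,s′)∈Δ. A state is accepting if the automaton fired on the last letter and now has s∈S_acc.

Suppose x_j was reset in slot v_j of block j of the previous word. In slot i of block j of the current word, its value is kq+i−v_j. The guard therefore holds exactly when i=v_j+δ(s).

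By induction, the configurations after each word correspond exactly to the tokens. The verdict after slot i of the instruction's block is output bit i. ∎

## 3. Proof of Theorem 1

Known dynamic lower bounds do not transfer directly through Lemma 5. A single instruction costs Θ(q) symbols, which overwhelms a polylogarithmic bound per operation. We therefore design a problem with large batched operations, in which a query's length in symbols, its entropy and the length of its answer agree up to constant factors. We then prove a lower bound that grows linearly with the batch size.

The argument uses the epochs of Fredman and Saks [7] and cell sampling [13]. Larsen [12] combined these techniques and applied them to polynomial evaluation. Amortised bounds of this kind appear in [3, 11, 14].

### 3.1 The hard streams

Put

$$b=2\left\lfloor\tfrac14\log n\right\rfloor,\quad R=2^{b/2},\quad g=\left\lfloor\frac{n}{32\,(1+R(6b+1))}\right\rfloor,\quad q=8g,\quad B=gb .$$

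For large n we have b≥24, q≥b2^b and n=Θ(RB).

Let 𝔽 be the field with 2^b elements, with basis e₁,…,e_b over 𝔽₂. Write [u]_h for the h-th coordinate of u∈𝔽.

There are q *rows* ρ=(i,c), with 1≤i≤g and 1≤c≤8. Each row has a polynomial P_ρ over 𝔽, initially zero. Round τ=1,…,R has two parts.

- **Update τ.** For each row ρ, choose a_ρ∈𝔽 and add a_ρu^τ to P_ρ(u).
- **Query τ.** Choose z∈(𝔽∖{0})^g. The answer is the list of values P_{(i,c)}(z_i) over all rows.

All choices are uniform and independent. An update has 8B bits, a query has at most B bits, and an answer has 8B bits.

**Lemma 6.** A round can be implemented by 6b+1 instructions on two registers, with D=0 and a fixed control set. The update's instructions depend only on τ and the a_ρ. The query's instructions depend only on z.

*Proof.* Register 1 names a row. Register 2 names a *column* (u,ℓ), with u∈𝔽∖{0} and 1≤ℓ≤b; its remaining values are dummies. The control consists of three bits val, sel and tmp, initially 0. It is accepting when all three are 1.

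All instructions will be deterministic, so there is always one token for each pair of register values. Instructions on register 2 leave tokens with dummy columns unchanged. Those tokens keep sel=0 and never accept.

We maintain that the token in row ρ and column (u,ℓ) has val=[P_ρ(u)]_ℓ. For the update, execute the following for h=1,…,b:

- on register 1: tmp := [a_ρ]_h;
- on register 2: val := val ⊕ (tmp·[e_h u^τ]_ℓ).

This adds [a_ρu^τ]_ℓ to val.

For the query, first set sel:=1 by an instruction on register 2. Then execute, for h=1,…,b:

- on register 1, in row (i,c): tmp := [z_i]_h;
- on register 2: sel := sel ∧ (tmp=[u]_h).

Now sel=1 exactly when u=z_i. Finally execute, for h=1,…,b:

- on register 2: tmp := (ℓ=h);
- on register 1: do nothing.

Output bit (i,c) of this last instruction is [P_{(i,c)}(z_i)]_h. ∎

Lemma 5 now gives the automaton of Theorem 1, with C=2q. Each instruction takes 32g symbols, so the stream has at most n symbols. Pad it with unit spans to length n.

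### 3.2 Epochs

Suppose a monitor has expected total cost tn on these streams, where t≥1. Let τ be uniform in {R/2+1,…,R} and independent of the stream.

Run a constant number of independent copies and take majorities, reducing the error of each verdict to 1/2400. This increases w by at most an additive constant. By Markov's inequality, we can then fix the coins so that, for a positive integer κ=O(t):

1. the expected total number of probes is at most κRB;
2. the expected fraction of wrong bits in the answer to query τ is at most 1/800.

The monitor is now deterministic. The *history* H consists of τ and the stream before query τ. The query z of round τ is uniform and independent of H.

For h≤R/2, let cost_h(H) count the probes from the start of round τ−h+1 to the start of query τ. Any one round meets this interval for at most h values of τ. Hence

$$\mathbb E[\mathrm{cost}_h]\le 2h\kappa B. \tag{1}$$

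Similarly, query τ makes at most 2κB probes in expectation.

Set

$$\beta=256\kappa w,\qquad \theta=\frac{B}{8\log\beta},\qquad J=\lfloor\log_\beta(R/2)\rfloor .$$

For 1≤j≤J, *epoch j* consists of rounds τ−β^j+1,…,τ−β^{j−1}. Let W_j be the set of cells whose last write before query τ occurred in epoch j. These sets are disjoint. Let X_j(H,z) be the number of cells of W_j that are probed when query z follows H.

Fix j, and let r=β^j−β^{j−1} be the number of rounds in epoch j. Then

$$128w\le\beta^j/2\le r\le R/2 .$$

Call z *good* for H if X_j(H,z)≤θ and at most a 1/100 fraction of the monitor's answer bits are wrong. Consider two properties of H:

- **(A)** cost_h(H)≤16hκB for both h=β^j and h=β^{j−1}.
- **(G)** At least half of all queries are good for H.

### 3.3 The encoding argument

**Lemma 7.** The probability that both (A) and (G) hold is at most 2^{−rB}.

*Proof.* Fix τ, all earlier queries, and all updates outside epoch j. The history is then determined by the epoch's updates U, which are uniform over 2^{8rB} values.

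To each U satisfying (A) and (G) we assign one of at most 2^{3rB} messages. We then show that each message is assigned to at most 2^{4rB} values of U. This proves the lemma.

*Step 1: sample cells.* Put M=⌊rB/(4w)⌋. By (A),

$$|W_j|\le32r\kappa B .$$

Also by (A), the number of cells written after the epoch and before query τ is at most

$$16\beta^{j-1}\kappa B\le\frac{32r\kappa B}{\beta}=\frac{rB}{8w}\le M .$$

We claim that some Y⊆W_j with |Y|≤M has the following property. The set V of good queries that probe no cell of W_j∖Y contains at least a 2^{−B/8−1} fraction of all queries.

If |W_j|≤M, take Y=W_j. Otherwise let Y be a uniformly random M-element subset. Since θ≤B and r≥128w, we have M−θ≥rB/(8w), and therefore (M−θ)/|W_j|≥1/β. Any fixed set of at most θ cells of W_j thus lies in Y with probability at least β^{−θ}=2^{−B/8}. Averaging over the good queries proves the claim.

*Step 2: choose queries with many distinct points.* We choose r queries from V one at a time. Call coordinate i of a query *old* if it equals coordinate i of a previously chosen query.

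In a uniform query, the coordinates are old independently, each with probability at most r/(2^b−1)≤2^{−b/2}. The fraction of queries with more than g/2 old coordinates is therefore at most

$$2^g\,2^{-B/4}<2^{-B/8-1},$$

where we used b≥24. So at every step V contains a query with at least g/2 new coordinates, and we choose one.

Let m_i≤r be the number of distinct values in coordinate i among the chosen queries. Then Σ_i m_i≥rg/2.

*Step 3: form the message.* The message has three parts.

- The addresses and contents, at the start of query τ, of the cells in Y and of the cells written after the epoch. Pad this list with correct address–content pairs to length 2M. It takes 4Mw≤rB bits.
- The r chosen queries. They take at most rB bits.
- For each chosen query, the set of answer bits that the monitor gets wrong. There are at most 2^{8B·H₂(1/100)}≤2^B possibilities per query, where H₂ is binary entropy. This part takes at most rB bits.

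*Step 4: decode.* The memory at the start of the epoch is determined by the data we fixed. Overwrite it with the pairs in the message. The result agrees with the true memory at the start of query τ, except possibly on W_j∖Y.

None of the chosen queries probes a cell of W_j∖Y. Simulating each of them separately from the reconstructed memory therefore reproduces the monitor's answer. Correcting the listed bits gives the true answer.

Subtract the contributions of the updates outside the epoch. For each row (i,c), we obtain the values at m_i distinct nonzero points of

$$u^{\tau-\beta^j+1}\,Q_{(i,c)}(u).$$

Here Q_{(i,c)} has degree less than r, and its coefficients are that row's updates in the epoch.

Exactly 2^{b(r−m_i)} such polynomials take the prescribed values. The number of possibilities for U is therefore at most

$$2^{\,8b\sum_i(r-m_i)}\le2^{4rB}. \qquad ∎$$

### 3.4 Summing over epochs

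By (1) and Markov's inequality, (A) holds with probability at least 3/4. Since 2^{−rB}≤1/4, Lemma 7 shows that (G) fails with probability at least 1/2. Hence the actual query is not good with probability at least 1/4.

The probability that more than 1/100 of its answer is wrong is at most 1/8. Thus Pr[X_j>θ]≥1/8, and E[X_j]≥θ/8.

This holds for every j, and the sets W_j are disjoint. Therefore Jθ/8≤2κB, that is, J≤128κ log β. By the definition of J,

$$b/2-1<(J+1)\log\beta\le129\,\kappa\,(\log\beta)^2 .$$

If κ>log n, the theorem is immediate. Otherwise κ≤w, so log β=O(log w) and κ=Ω(log n/(log w)²). Since κ=O(t), Theorem 1 follows. ∎

**Delayed verdicts do not help.** Fix 0<ε<1. The bound persists, with a constant depending on ε, if each verdict may be postponed by n^{1−ε} symbols.

To see this, take b=2⌊(ε/4)log n⌋ and end each query with b idle instructions, replacing 6b+1 by 7b+1 in the definition of g. The idle part has 32B≥n^{1−ε} symbols for large n. The answer is therefore complete when the query ends, which is all the proof requires.

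## 4. Proof of Theorem 2

We use the ranked forest of [9] in the following form.

**Lemma 8.** Fix a finite set Γ of colours. A set of coloured items can be maintained with each of the following operations in constant time:

- insert or delete an item;
- read an item's colour;
- list the colours present;
- apply a map Γ→Γ to the colours of all items.

*Proof.* Keep one tree for each colour present, with the items as leaves and with parent pointers. Each root stores its colour and its number of items. Internal nodes have ranks in {1,…,|Γ|}. The roots have distinct ranks, and ranks increase towards the root, so the depth is at most |Γ|.

To insert an item, attach it to the appropriate root, creating a root of unused rank if necessary. To delete an item, decrement its root's count and discard the root if the count reaches zero. To apply a map, recolour the roots. Then, among roots of the same colour, attach all to the one of highest rank and add their counts. ∎

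**The data structure.** Suppose m letters have been read, at times t₁≤…≤t_m, and put t₀=0. A *point* p∈{0,…,m}^k represents the valuation x_j=now−t_{p_j}. Let S(p) be the set of states reached by runs in which, for every j, clock j was last reset at letter p_j. The value p_j=0 means that it was never reset.

All guards are Boolean combinations of a fixed number of *tests* Σa_jx_j<c or Σa_jx_j≤c. The *colour* of p consists of S(p) and the truth values of all tests at p.

A *line in direction j* is obtained by fixing all coordinates except the j-th. There are k(m+1)^{k−1} lines, and we keep the structure of Lemma 8 for each. A point lies on k lines, so it can be recoloured individually in constant time. Points and lines are indexed by arrays that grow by doubling.

**Reading a letter.** The new points are those p′ for which Z={j : p′_j=m+1} is nonempty. A state belongs to S(p′) exactly when it is the target of a transition on this letter with reset set Z, enabled from a state of S(p) at some old point p that agrees with p′ outside Z.

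For each nonempty Z, choose j∈Z and visit all lines in direction j. All points on one such line contribute to the same p′. Their combined contribution is determined by the colours present on the line. This computes all the sets S(p′) in time O((m+1)^{k−1}).

For an old point, the effect of the non-resetting transitions depends only on its colour. Apply this map on every line. Then insert the O((m+1)^{k−1}) new points, creating lines as needed. Finally, obtain the verdict by listing the colours on every line.

**Reading a span.** The sets S(p) and the verdict do not change, but the truth values of tests may.

Since the times t_i are sorted, the points of a line that satisfy a given test form a prefix or a suffix. Which of the two is determined by the sign of the relevant coefficient. Store this boundary for every line and test. Maintaining it costs constant time per inserted point.

After the span, move each boundary step by step to its new position. It passes exactly the points whose truth value has changed. Recolour these points individually.

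At a fixed point, the left side of a test is an affine function of the current time. Its truth value therefore changes at most once. Over n symbols there are O(n^k) such changes. All other work takes O(n^{k−1}) amortised time per symbol. ∎

## 5. Proof of Theorem 3

Clearly λ_k≤μ_k, and Theorem 2 gives μ_k≤k. The remaining reductions are in the spirit of those relating automata intersection to space-bounded computation [10].

**From programs to automata.** Fix D≥1. Given a Boolean program, put

$$b=\lceil N/k\rceil,\quad q=2^b,\quad a=\lceil b/D\rceil,\quad d_h=2^{\min\{(h-1)a,\;b\}}\quad(1\le h\le D).$$

Store the variables in the binary digits of k registers. One register instruction can copy any chosen digit into the control. The control can also guess a bit, compute a NAND, or discard a token that fails an assertion.

To overwrite digit ℓ∈{0,…,b−1} of a register, first compute in the control the difference η∈{−1,0,1} between its new and old values. Then shift the register by η·d_{⌊ℓ/a⌋+1}, a total of 2^{ℓ mod a} times. This adds η2^ℓ. All intermediate values lie between the old and new register values, so they stay in range.

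Each Boolean instruction thus takes O(2^a) register instructions, with a fixed control set. Apply Lemma 5 and make all states of the automaton accepting. The automaton depends only on k and D. It accepts the resulting word exactly when the program is feasible.

The word can be written in linear time and has length

$$n=O(T\,2^{a+b})=O\big(T\,2^{(1+1/D)N/k}\big).$$

Hence σ≤(1+1/D)λ_k/k. Letting D grow gives σk≤λ_k.

**From automata to programs.** Given a k-clock automaton and a word of length n, we build a Boolean program. It stores the state, the index of each clock's last reset, and a constant number of scratch bits. It starts by choosing an initial state and setting the indices to 0.

For each letter, the program guesses a transition, asserts that it is enabled, and updates the state and the indices. A clock comparison says that an index lies in an interval that we can precompute. This can be tested with O(log n) instructions. At the end, the program asserts that the state is accepting.

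We have N=k log n+O(1) and T=O(n log n). For any α>σ, choose c≥1 such that feasibility is decidable in time O(2^{αN}T^c). Building and solving the program afresh after every symbol gives μ_k≤αk+2c+1. Since c is independent of k, it follows that limsup μ_k/k≤σ. ∎

**Two consequences.** A Boolean formula of size L can be evaluated with O(log L) scratch bits, by always evaluating the larger subformula first. So if λ_k<k for even one k, then satisfiability of arbitrary N-variable formulas can be decided in time 2^{(1−ε)N}L^{O(1)} for some ε>0. As far as I know, the announced refutations of ETH and SETH, which concern bounded clause width (see [5]), give no such algorithm.

Lemma 5 also encodes k-Orthogonal Vectors. Given k lists of q Boolean vectors of dimension d, let register j choose a vector from list j. For each coordinate, k instructions compute the product of the chosen entries and discard the token if it is 1. The resulting word has length O(qd).

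Thus, under the k-Orthogonal Vectors conjecture, reported as still open in [5], a fixed k-clock automaton has no monitor with amortised time O(n^{k−1−ε}) for any ε>0. For k=2, this recovers the conclusion of the lower bound in [9] without 3SUM and without additive guards.

## 6. Proof of Theorem 4

**Domination.** Represent a valuation by its pair p=(p_x,p_y) of last reset times. For a clock bounded only from above, a later reset is *better*. For a clock bounded only from below, an earlier reset is better. Say that p *dominates* p′ if it is at least as good in both coordinates.

Since guards are positive combinations, a configuration (s,p) can then imitate every run from (s,p′), and domination is preserved along the run. It therefore suffices to store a set of reachable configurations such that every reachable configuration is dominated by a stored one with the same state.

**The data structure.** The constants divide the possible clock values into O(1) intervals: the constants themselves and the gaps they leave. A *box* is a pair of such intervals. Every guard is constant on each box.

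Each box has an *x-lane* and a *y-lane*. A lane has one doubly linked list for each nonempty set S of states. A record p in that list represents the configurations S×{p}. Each record receives a fresh arrival number whenever it enters a lane. We maintain three invariants.

1. Each record is stored in the box containing its valuation.
2. Within an x-lane, p_x is non-decreasing in arrival order. The same holds for p_y within a y-lane.
3. Each list is in arrival order, and none of its records dominates another.

It follows that each list is strictly monotone in both coordinates. The extreme values of either coordinate are therefore at its ends.

Initially there is one record, (0,0), labelled by the set of initial states. The verdict is positive exactly when the label of some nonempty list contains an accepting state.

To *append* p to a list, first remove the last record for as long as p dominates it. Then add p, unless the last record dominates p. By monotonicity, this preserves invariant 3. It costs O(1) plus the number of records removed.

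**Reading a span.** Advance x first and then y. We describe the step for x; the step for y is symmetric.

Process the x-intervals from highest to lowest. While some record stored under the current interval has left it, remove the one with the smallest p_x. This record is at an end of one of O(1) lists. Append it, with the same label, to the x-lane of its new box.

Records are moved in non-decreasing order of p_x. Each has larger p_x than all records that were in the target box before this step, because its clock was then in a lower interval. Hence invariant 2 is preserved. A record changes box only O(1) times during its life.

**Reading a letter.** There are three steps.

1. For every list, compute the successors of its two end records under all enabled resetting transitions. At most one coordinate survives a reset, so these O(1) configurations dominate all resetting successors of the list.
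2. Replace each list's label by its set of successors under the enabled non-resetting transitions. Discard lists whose label is empty. Within each lane, merge lists with equal labels.
3. Append each configuration from step 1 as a new record with a singleton label. Use the x-lane of its box if x was reset, and the y-lane otherwise. The relevant coordinate is the current time, so invariant 2 is preserved.

To merge nonempty lists L and L′, suppose the first record of L arrived earlier than that of L′. Detach from the end of L all records that arrived after the first record of L′. Merge them with L′ by arrival number. Then append the result to L one record at a time, keeping the arrival numbers.

**Running time.** Only O(n) records are created, so all work other than merging takes O(n) time.

For merging, define the *weight* of a record as the number of lists in its lane whose first record arrived no later than it did. Deleting a record increases no weight. A new arrival has weight O(1) and increases no other weight. There are O(n) arrivals in total.

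A merge increases no weight. Each record of L′ and each record detached from L previously counted both lists. It is now either deleted or counts at most one of them. The total weight therefore falls by at least the number of these records, and this pays for the merge. The total time is O(n). ∎

## 7. What remains open

For two clocks, the unconditional amortised bounds are Ω(log n/(log log n)²) and O(n). Sections 1 and 5 explain what an asymptotically better cell-probe lower bound, or a polynomially faster algorithm, would imply.

Theorem 1 also holds for four one-sided clocks. Replace each clock x by two clocks x′ and x″ that are reset together, and replace x=C by x′≤C ∧ x″≥C. Whether constant time is possible remains open for three one-sided clocks, and for one unrestricted clock together with one one-sided clock.
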